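\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\vspace{\baselineskip}}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\Ca}{C^{0,\alpha}}
\newcommand{\Cb}{C^{1,\alpha}}
\newcommand{\Va}{V^{-1,\alpha}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A short approach to the nonvariational Neumann problem for H\"{o}lder continuous harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorems of Lanza de Cristoforis on H\"{o}lder continuous harmonic functions in a bounded open set of class $\Cb$ and in its exterior. These are the characterization of the space of first order traces, the representation by distributional single layer potentials, and the solvability of the two Neumann problems. We invert the single layer explicitly by transposing the sum of the two Steklov-Poincar\'{e} operators. The only further ingredient is a decomposition lemma, which follows from the Riesz theory of compact operators in the space of continuous functions. The hypotheses and the conclusions of the original theorems are unchanged.

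\vspace{\baselineskip}

\noindent
{\bf Keywords:} Neumann problem, H\"{o}lder spaces, single layer potential, Steklov-Poincar\'{e} operator, first order traces

\noindent
{\bf 2020 Mathematics Subject Classification:} 31B10, 31B20, 35J25.

\section{Introduction}

It has been known since Prym \cite{Pr1871} and Hadamard \cite{Ha1906} that continuity up to the boundary does not force a harmonic function to have finite energy. Neither does H\"{o}lder continuity with a small exponent, so that the Neumann problem for such functions has in general no variational formulation. Lanza de Cristoforis \cite{La24} has treated this problem in a bounded open set $\Omega$ of class $\Cb$ and in its exterior. He defines the normal derivative by transposing the Steklov-Poincar\'{e} operators $S_+$, $S_-$ of the two sets, and he takes the data in a space $\Va(\partial\Omega)$ of functionals on $\Cb(\partial\Omega)$.

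Our purpose is a simpler proof of all the main results of \cite{La24}. The characterization Theorem \ref{thm:char} below is \cite[Thm.~18.1]{La24}. The representation Theorem \ref{thm:rep} contains \cite[Thms.~17.6, 18.3]{La24}. The existence Theorem \ref{thm:neu} contains \cite[Thms.~20.1, 20.3, 20.4]{La24}. We use no result of \cite{La24}. Apart from elementary facts of functional analysis and on harmonic functions, we only need the classical Theorems \ref{thm:layers} and \ref{thm:bvp}. In these all densities and data are functions, and they are prerequisites of \cite{La24} as well.

The idea is as follows. Let $V$ and $W$ be the boundary operators of the single and of the double layer potential, and let $\Lambda\equiv S_++S_-$. By the Green formulas, $-\Lambda^t$ inverts $V$, up to a term of rank one in dimension two. Hence
\[
\Va(\partial\Omega)=\Ca(\partial\Omega)+\Lambda^t[\Ca(\partial\Omega)]\,.
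\]
Moreover $S_\pm^t=\Lambda^t(\hf I\mp W)$. To replace $\Lambda^t$ by $S_\pm^t$ in the above equality, it is then enough to know that $\hf I\mp W$ is onto $\Ca(\partial\Omega)$ modulo $\Cb(\partial\Omega)$. Although $\Cb(\partial\Omega)$ is not dense in $\Ca(\partial\Omega)$, it is dense in $C^0(\partial\Omega)$. So we solve the equation in $C^0(\partial\Omega)$, and we read off the H\"{o}lder continuity of the solution from the equation itself.

Several steps of \cite{La24} thereby become unnecessary: the Green functions, the approximation in H\"{o}lder norms, the distributional Plemelj principle, the iterated regularization of $W$, the analysis of the null spaces of $\pm\hf I+W^t$, and the Fredholm alternative in a duality pairing with distributions. As far as we know, the proof in \cite{La24} has been the only one so far. The later papers \cite{La25,La26a,La26b} refer to it for the characterization.

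We claim no novelty for the single identities that we exploit. The factorization of $S_\pm$ through the inverse of $V$ is standard in Sobolev spaces (cf.~\textit{e.g.}, McLean \cite{McL00}, and Ji, Kawagoe and Miyanishi \cite[Prop.~2.1]{JiKaMi26} for a recent statement). Transposition as a way to treat rough data is classical (cf.~Lions and Magenes \cite{LiMa68}). For H\"{o}lder data, formula (\ref{eq:pot}) below is also a consequence of \cite[Thm.~11.1]{La24}, and our uniqueness argument is a condensed form of that of \cite[\S\S 7, 8]{La24}. In other function spaces, Medkov\'{a} \cite{Me06} has related the regularity of a solution of the Neumann problem to that of the single layer of its datum, and Fabes, Mendez and Mitrea \cite{FaMeMi98} have inverted the layer operators in Besov spaces. Our contribution is the reduction of the theorems of \cite{La24} to Lemmas \ref{lem:dec}, \ref{lem:lambda} and \ref{lem:inv}.

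Sections \ref{sec:not}--\ref{sec:def} contain the notation, the classical results and the definitions of \cite{La24}. In Section \ref{sec:dec} we prove the decomposition lemma, and in Section \ref{sec:inv} the inversion formula. In Sections \ref{sec:char}, \ref{sec:rep} and \ref{sec:neu} we deduce the characterization, the representation and the existence theorem, respectively.

\section{Preliminaries and notation}\label{sec:not}

In all the statements $n\geq 2$, $\alpha\in]0,1[$, and $\Omega$ is a bounded open subset of $\R^n$ of class $\Cb$. We set $\Omega^+\equiv\Omega$ and $\Omega^-\equiv\R^n\setminus\overline{\Omega}$, and neither set is assumed to be connected. The outward unit normal of $\Omega^\pm$ is $\nu_\pm=\pm\nu$. A formula with double signs stands for two formulas.

The symbols $C^0$, $\Ca$, $\Cb$ with no argument denote spaces of real functions on $\partial\Omega$. By the Weierstrass Theorem, $\Cb$ is dense in $C^0$. We write $\pr{\cdot}{\cdot}$ both for the duality pairing of $(\Cb)'$ and $\Cb$ and for the scalar product of $L^2(\partial\Omega)$, and thus we regard $C^0$ as a subspace of $(\Cb)'$.

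A harmonic function $u$ in $\Omega^-$ is harmonic at infinity if it is bounded near infinity in case $n=2$, and if it tends to $0$ at infinity in case $n\geq 3$. In both cases it has a finite limit $u_\infty$ at infinity. Let $H_\pm$ be the space of those continuous functions on $\overline{\Omega^\pm}$ that are harmonic in $\Omega^\pm$ and, in the case of $H_-$, harmonic at infinity. The Maximum Principle says that
\[
\sup_{\overline{\Omega^\pm}}|u|=\sup_{\partial\Omega}|u|\qquad\forall u\in H_\pm\,.
\]
Let $H_\pm^\alpha$ be the Banach space of the $\alpha$-H\"{o}lder continuous elements of $H_\pm$, with the sum of the sup norm and of the H\"{o}lder constant as a norm. In \cite{La24} these two spaces are denoted $C^{0,\alpha}_h(\overline{\Omega})$ and $C^{0,\alpha}_{bh}(\overline{\Omega^-})$. The subscript `loc' refers to regularity on bounded portions of a set. An element of $H_-$ is bounded and has a bounded gradient outside a large ball. Hence it belongs to $H_-^\alpha$ as soon as it belongs to $C^{0,\alpha}_{\mathrm{loc}}(\overline{\Omega^-})$.

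Let $K_\pm\subseteq\Cb$ be the finite dimensional space of the traces of the locally constant elements of $H_\pm$. Thus $K_+$ is spanned by the characteristic functions of the boundaries of the connected components of $\Omega$. Similarly, $K_-$ is spanned by those of the boundaries of all the components of $\Omega^-$ if $n=2$, and of the bounded components only if $n\geq 3$.

Let $\Phi$ be the usual radial fundamental solution, with $\Delta\Phi=\delta_0$. For $\tau\in(\Cb)'$, $a\in C^0$ and $x\in\Omega^\pm$, the single and the double layer potentials are
\[
v^\pm[\tau](x)\equiv\pr{\tau}{\Phi(x-\cdot)}\,,\qquad
w^\pm[a](x)\equiv-\int_{\partial\Omega}\nu(y)\cdot\nabla\Phi(x-y)\,a(y)\,d\sigma_y\,.
\]
Both are harmonic in $\Omega^\pm$, and we use the same symbols for their continuous extensions to $\overline{\Omega^\pm}$ when these exist. If $v^+[\tau]$ and $v^-[\tau]$ have the same trace on $\partial\Omega$, we call it $V[\tau]$. For $x\in\partial\Omega$, the last integral has a weakly singular kernel and defines $W[a](x)$. If $W^t$ is the integral operator with the transposed kernel, then the Fubini Theorem implies that $\pr{W^t[\psi]}{a}=\pr{\psi}{W[a]}$ for all $\psi,a\in C^0$.

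\section{Classical results on layer potentials and on problems with regular data}\label{sec:cl}

For statement (i) of the next theorem we refer to Miranda \cite{Mi65} and to \cite[Thm.~7.1]{DoLa17}. Statement (ii) is due to Schauder \cite{Sc31}. Proofs of (ii) and (iii) are in \cite[Thms.~4.33, 4.30]{DaLaMu21}.

\begin{theorem}\label{thm:layers}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\psi\in\Ca$, then $v^\pm[\psi]\in C^{1,\alpha}_{\mathrm{loc}}(\overline{\Omega^\pm})$, the two traces agree, and
\begin{equation}\label{eq:cljump}
\partial_{\nu_\pm}v^\pm[\psi]=-(\hf I\mp W^t)[\psi]\,.
\end{equation}
The operator $V$ is bounded from $\Ca$ to $\Cb$.
\item[(ii)] The operator $W$ is bounded from $C^0$ to $\Ca$.
\item[(iii)] If $a\in\Ca$, then $w^\pm[a]$ extends continuously to $\overline{\Omega^\pm}$ and has trace $(\pm\hf I+W)[a]$.
\end{enumerate}
\end{theorem}

The next theorem concerns harmonic functions of class $\Cb$ up to the boundary. It collects the solvability of the Dirichlet problem \cite[Thms.~6.27, 6.33]{DaLaMu21}, the second and third Green Identities \cite[Thm.~4.3, Cors.~4.6, 4.8, Thm.~4.10]{DaLaMu21}, and the solvability of the Neumann problem \cite[Thms.~6.42--6.44]{DaLaMu21}.

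\begin{theorem}\label{thm:bvp}
The following statements hold.
\begin{enumerate}
\item[(i)] Each $\varphi\in\Cb$ is the trace of a unique $\G_\pm[\varphi]\in H_\pm\cap C^{1,\alpha}_{\mathrm{loc}}(\overline{\Omega^\pm})$. The Steklov-Poincar\'{e} operator $S_\pm[\varphi]\equiv\partial_{\nu_\pm}\G_\pm[\varphi]$ is bounded from $\Cb$ to $\Ca$.
\item[(ii)] Let $\varphi,\tilde{\varphi}\in\Cb$ and $\ell(\varphi)\equiv(\G_-[\varphi])_\infty$. Then $\pr{S_\pm[\varphi]}{\tilde{\varphi}}=\pr{\varphi}{S_\pm[\tilde{\varphi}]}$ and
\begin{equation}\label{eq:green}
\begin{aligned}
w^+[\varphi]&=v^+[S_+[\varphi]]+\G_+[\varphi]=\ell(\varphi)-v^+[S_-[\varphi]]&&\text{in }\Omega^+\,,\\
w^-[\varphi]&=v^-[S_+[\varphi]]=\ell(\varphi)-v^-[S_-[\varphi]]-\G_-[\varphi]&&\text{in }\Omega^-\,.
\end{aligned}
\end{equation}
\item[(iii)] If $h\in\Ca$ is orthogonal to $K_\pm$, then $h=S_\pm[\varphi]$ for some $\varphi\in\Cb$.
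\end{enumerate}
\end{theorem}

We record some immediate consequences. Clearly $S_\pm$ vanishes on $K_\pm$. By density and by the Maximum Principle, $\G_\pm$ extends to an isometry of $C^0$ onto $H_\pm$, which is the inverse of the trace, and $\ell$ extends to a bounded functional on $C^0$. If $n\geq 3$, then $\ell=0$. Finally, by taking traces in (\ref{eq:green}) we obtain, for all $\varphi\in\Cb$,
\begin{equation}\label{eq:VS}
V[S_+[\varphi]]=(-\hf I+W)[\varphi]\,,\qquad
V[S_-[\varphi]]=\ell(\varphi)-(\hf I+W)[\varphi]\,.
\end{equation}
In particular $W$ is bounded in $\Cb$, and $W^t$ extends to $(\Cb)'$ as its transpose.

\section{The distributional normal derivative and the spaces of first order traces}\label{sec:def}

Let $\Lambda\equiv S_++S_-$. If $S$ is one of $S_+$, $S_-$, $\Lambda$, then we define a bounded operator $S^t$ from $C^0$ to $(\Cb)'$ by
\[
\pr{S^t[f]}{\varphi}\equiv\pr{f}{S[\varphi]}\qquad\forall f\in C^0,\ \varphi\in\Cb\,.
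\]
By Theorem \ref{thm:bvp} (ii), we have $S^t=S$ on $\Cb$. The following notions are those of \cite{La24}.

\begin{definition}\label{defn:V}
\begin{enumerate}
\item[(i)] The distributional normal derivative of $u\in H_\pm$ is $\partial_{\nu_\pm}u\equiv S_\pm^t[u_{|\partial\Omega}]$.
\item[(ii)] $\Va$ is the space of those $\tau\in(\Cb)'$ such that $v^+[\tau]\in\Ca(\overline{\Omega})$ and $v^-[\tau]\in C^{0,\alpha}_{\mathrm{loc}}(\overline{\Omega^-})$ have the same trace $V[\tau]$, and such that
\begin{equation}\label{eq:sym}
\pr{\tau}{V[\psi]}=\pr{V[\tau]}{\psi}\qquad\forall\psi\in\Ca\,.
\end{equation}
We set $\Va_0\equiv\{\tau\in\Va:\,\pr{\tau}{1}=0\}$.
\item[(iii)] $V^{-1,\alpha,\pm}\equiv\Ca+S_\pm^t[\Ca]$, with the norm
\[
\|\tau\|_\pm\equiv\inf\left\{\|\mu_0\|_{\Ca}+\|\mu_1\|_{\Ca}:\,\tau=\mu_0+S_\pm^t[\mu_1]\right\}\,.
\]
\end{enumerate}
\end{definition}

The space $V^{-1,\alpha,\pm}$ is the quotient of $\Ca\times\Ca$ by the null space of a bounded operator with values in $(\Cb)'$. It is therefore a Banach space, continuously embedded into $(\Cb)'$. By Theorem \ref{thm:layers} (i) and by the Fubini Theorem, we have $\Ca\subseteq\Va$.

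\section{A decomposition lemma for H\"{o}lder continuous functions}\label{sec:dec}

\begin{lemma}\label{lem:dec}
For either choice of the sign, each $f\in\Ca$ can be written as
\[
f=(\hf I\pm W)[a]+\varphi\qquad\text{with } a\in\Ca,\ \varphi\in\Cb\,.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:layers} (ii) and by the Ascoli-Arzel\`{a} Theorem, $W$ is compact in $C^0$. Thus $R\equiv(\hf I\pm W)[C^0]$ is closed and has finite codimension in $C^0$. The image of $\Cb$ in the finite dimensional space $C^0/R$ is a dense subspace, and so it is the whole space. Hence the decomposition holds with some $a\in C^0$. Then $a=2(f-\varphi\mp W[a])$ belongs to $\Ca$, again by Theorem \ref{thm:layers} (ii).
\end{proof}

A first consequence is the known H\"{o}lder regularity for the Dirichlet problem.

\begin{corollary}\label{cor:dir}
The map $\G_\pm$ is a linear homeomorphism of $\Ca$ onto $H_\pm^\alpha$.
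\end{corollary}
\begin{proof}
Let $f$, $a$, $\varphi$ be as in Lemma \ref{lem:dec}. By Theorem \ref{thm:layers} (i), the function $w^\pm[a]=-\sum_{j=1}^n\partial_{x_j}v^\pm[a\nu_j]$ belongs to $C^{0,\alpha}_{\mathrm{loc}}(\overline{\Omega^\pm})$, and $w^-[a]$ tends to $0$ at infinity. Thus $\pm w^\pm[a]+\G_\pm[\varphi]$ belongs to $H_\pm^\alpha$, and its trace is $f$ by Theorem \ref{thm:layers} (iii). Hence the trace is a continuous bijection of $H^\alpha_\pm$ onto $\Ca$, and the Open Mapping Theorem applies.
\end{proof}

\section{An inversion formula for the distributional single layer potential}\label{sec:inv}

\begin{lemma}\label{lem:lambda}
If $f\in\Ca$, then $\Lambda^t[f]\in\Va$ and
\begin{eqnarray}
v^\pm[\Lambda^t[f]]&=&\ell(f)-\G_\pm[f]\,,\label{eq:pot}\\
V[\Lambda^t[f]]&=&\ell(f)-f\,,\label{eq:right}\\
S_\pm^t[f]&=&\Lambda^t\left[(\hf I\mp W)[f]\right]\,.\label{eq:fact}
\end{eqnarray}
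\end{lemma}
\begin{proof}
Let $\varphi\in\Cb$. The second equality in each line of (\ref{eq:green}) says that
\begin{equation}\label{eq:smooth}
v^\pm[\Lambda[\varphi]]=\ell(\varphi)-\G_\pm[\varphi]\,.
\end{equation}
By taking traces and by the Fubini Theorem, we deduce that $\pr{\Lambda[\varphi]}{V[\psi]}=\pr{\ell(\varphi)-\varphi}{\psi}$ for all $\psi\in\Ca$. Since $\Lambda^t=\Lambda$ on $\Cb$, the equalities
\[
\pr{f}{\Lambda[\Phi(x-\cdot)]}=\ell(f)-\G_\pm[f](x)\,,\qquad
\pr{f}{\Lambda[V[\psi]]}=\pr{\ell(f)-f}{\psi}
\]
hold for all $f\in\Cb$, $x\in\Omega^\pm$ and $\psi\in\Ca$. For fixed $x$ and $\psi$, all their terms are continuous in $f$ with respect to the sup norm, and so they hold for all $f\in C^0$. Now let $f\in\Ca$. The first equality is (\ref{eq:pot}). By Corollary \ref{cor:dir}, it shows that $v^\pm[\Lambda^t[f]]$ are $\alpha$-H\"{o}lder continuous and have the common trace (\ref{eq:right}). The second equality is then condition (\ref{eq:sym}) for $\Lambda^t[f]$. Hence $\Lambda^t[f]\in\Va$.

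Finally, we take the classical normal derivative of (\ref{eq:smooth}) by means of (\ref{eq:cljump}), and we obtain $S_\pm[\varphi]=(\hf I\mp W^t)[\Lambda[\varphi]]$. The scalar product of this equality with $f$ is (\ref{eq:fact}).
\end{proof}

\begin{lemma}\label{lem:inv}
If $\tau\in\Va$, then
\begin{equation}\label{eq:inv}
\tau=\pr{\tau}{1}\,\ell-\Lambda^t[V[\tau]]\,.
\end{equation}
Moreover, the functional $\ell$ belongs to the subspace $\Ca$ of $(\Cb)'$.
\end{lemma}
\begin{proof}
If $\varphi\in\Cb$, then $\varphi=\ell(\varphi)-V[\Lambda[\varphi]]$ by (\ref{eq:right}). Thus (\ref{eq:sym}) with $\psi=\Lambda[\varphi]$ gives
\[
\pr{\tau}{\varphi}=\pr{\tau}{1}\,\ell(\varphi)-\pr{V[\tau]}{\Lambda[\varphi]}\,,
\]
which is (\ref{eq:inv}). Since $V[1]\in\Cb$, the choice $\tau=1$ yields $\pr{1}{1}\,\ell=1+\Lambda[V[1]]\in\Ca$.
\end{proof}

\section{A characterization of the space of first order traces}\label{sec:char}

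\begin{theorem}\label{thm:char}
We have
\[
\Va=\Ca+\Lambda^t[\Ca]=V^{-1,\alpha,+}=V^{-1,\alpha,-}\,,
\]
and the norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are equivalent.
\end{theorem}
\begin{proof}
The first equality follows by Lemmas \ref{lem:lambda} and \ref{lem:inv} and by the inclusion $\Ca\subseteq\Va$. By (\ref{eq:fact}), we have $S_\pm^t[\Ca]\subseteq\Lambda^t[\Ca]$. Conversely, we write $f\in\Ca$ as $(\hf I\mp W)[a]+\varphi$ by Lemma \ref{lem:dec}. Then (\ref{eq:fact}) implies that
\[
\Lambda^t[f]=S_\pm^t[a]+\Lambda[\varphi]\in V^{-1,\alpha,\pm}\,.
\]
This proves the other equalities. Both norms are complete and stronger than that of $(\Cb)'$, and so they are equivalent by the Closed Graph Theorem.
\end{proof}

From now on $\Va$ carries either of these norms. The operator $\Lambda^t$ is bounded from $\Ca$ to $(\Cb)'$. By the Closed Graph Theorem, it is thus bounded from $\Ca$ to $\Va$.

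\section{A representation theorem in terms of single layer potentials}\label{sec:rep}

\begin{theorem}\label{thm:rep}
The following statements hold.
\begin{enumerate}
\item[(i)] If $n\geq 3$, then $V$, $v^+$, $v^-$ are linear homeomorphisms of $\Va$ onto $\Ca$, $H_+^\alpha$, $H_-^\alpha$, respectively. In particular, $\|V[\cdot]\|_{\Ca}$ is an equivalent norm on $\Va$.
\item[(ii)] If $n\geq 2$, then the maps that take $(\tau,c)$ to $V[\tau]+c$ and to $v^+[\tau]+c$ are linear homeomorphisms of $\Va_0\times\R$ onto $\Ca$ and $H_+^\alpha$, respectively. If $n=2$, then the map that takes $(\tau,c)$ to $v^-[\tau]+c$ is a linear homeomorphism of $\Va_0\times\R$ onto $H_-^\alpha$.
\item[(iii)] Let $n\geq 2$ and $m(\tau)\equiv\pr{\tau}{1}/\pr{1}{1}$. Then $J[\tau]\equiv V[\tau-m(\tau)]+m(\tau)$ defines a linear homeomorphism of $\Va$ onto $\Ca$. In particular, $\|J[\cdot]\|_{\Ca}$ is an equivalent norm on $\Va$.
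\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tau\in\Va$, and assume that either $n\geq 3$ or $\pr{\tau}{1}=0$. Then (\ref{eq:inv}) reads
\begin{equation}\label{eq:left}
\tau=-\Lambda^t[V[\tau]]\,.
\end{equation}
By applying $V$ and (\ref{eq:right}), we see that $\ell(V[\tau])=0$. Then (\ref{eq:pot}) gives
\begin{equation}\label{eq:vG}
v^\pm[\tau]=\G_\pm[V[\tau]]\,.
\end{equation}
For a constant $c$ we have $\G_+[c]=c$, and also $\G_-[c]=c$ if $n=2$. By Corollary \ref{cor:dir}, it is therefore enough to consider the maps with values in $\Ca$. By the Open Mapping Theorem, it is enough to exhibit a bounded inverse for each of them.

(i) Here $\ell=0$, and (\ref{eq:right}), (\ref{eq:left}) say that $-\Lambda^t$ is the inverse of $V$.

(ii) Let $f\in\Ca$. If $(\tau,c)\in\Va_0\times\R$ and $V[\tau]+c=f$, then $\tau=-\Lambda^t[f-c]$ by (\ref{eq:left}). Conversely, for a given $c\in\R$, this $\tau$ belongs to $\Va_0$ and solves the equation if and only if
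\begin{equation}\label{eq:c}
\pr{f-c}{\Lambda[1]}=0\qquad\text{and}\qquad\ell(f-c)=0
\end{equation}
(cf.~(\ref{eq:right})). If $n=2$, then $\Lambda[1]=0$ and $\ell(1)=1$, so that (\ref{eq:c}) means $c=\ell(f)$. Now let $n\geq3$. Then $\Lambda[1]=S_-[1]\geq 0$, because $\G_-[1]$ attains its maximum at each point of $\partial\Omega$. Also $\Lambda[1]\neq 0$, because $V[\Lambda[1]]=-1$. Thus (\ref{eq:c}) means $c=\pr{f}{\Lambda[1]}/\pr{1}{\Lambda[1]}$. In both cases the solution $(\tau,c)$ exists, is unique, and depends continuously on $f$.

(iii) The map that takes $\tau$ to $(\tau-m(\tau),m(\tau))$ is a linear homeomorphism of $\Va$ onto $\Va_0\times\R$, and we apply (ii).
\end{proof}

\section{The jump formula and the solution of the Neumann problems}\label{sec:neu}

We set $D_+\equiv\Va$. We also set $D_-\equiv\Va$ if $n\geq3$, and $D_-\equiv\Va_0$ if $n=2$.

\begin{proposition}\label{prop:jump}
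If $\tau\in D_\pm$, then $v^\pm[\tau]\in H^\alpha_\pm$ and
\begin{equation}\label{eq:jump}
\pm\partial_{\nu_\pm}v^\pm[\tau]=(\mp\hf I+W^t)[\tau]\,.
\end{equation}
Moreover, $W^t$ is a compact operator of $\Va$ into itself.
\end{proposition}
\begin{proof}
We have $v^+[\tau]\in H_+^\alpha$ by Definition \ref{defn:V}, and $v^-[\tau]\in H^\alpha_-$ for $\tau\in D_-$ by (\ref{eq:vG}) and Corollary \ref{cor:dir}. If $\varphi\in\Cb$, then (\ref{eq:sym}) and (\ref{eq:VS}) give
\[
\pr{\partial_{\nu_\pm}v^\pm[\tau]}{\varphi}=\pr{V[\tau]}{S_\pm[\varphi]}=\pr{\tau}{V[S_\pm[\varphi]]}=\pr{\tau}{(-\hf I\pm W)[\varphi]}\,,
\]
since $\pr{\tau}{1}\,\ell(\varphi)=0$ for $\tau\in D_-$. This is (\ref{eq:jump}). By (\ref{eq:jump}), (\ref{eq:fact}) and (\ref{eq:inv}),
\[
W^t[\tau]=\hf\tau+S_+^t[V[\tau]]=\hf\pr{\tau}{1}\,\ell-\Lambda^t[W[V[\tau]]]\qquad\forall\tau\in\Va\,.
\]
The operator $V=J+m(\cdot)(V[1]-1)$ is bounded from $\Va$ to $\Ca$, and $W$ is compact in $\Ca$ by Theorem \ref{thm:layers} (ii). The last statement follows.
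\end{proof}

Given $g\in\Va$, the interior (upper sign) and the exterior (lower sign) Neumann problems of \cite{La24} consist in finding
\begin{equation}\label{eq:neu}
u\in H_\pm\qquad\text{such that}\qquad\pm\partial_{\nu_\pm}u=g\quad\text{in }(\Cb)'\,.
\end{equation}

\begin{theorem}\label{thm:neu}
Let $g\in\Va$. Problem (\ref{eq:neu}) has a solution if and only if
\begin{equation}\label{eq:comp}
\pr{g}{k}=0\qquad\forall k\in K_\pm\,.
\end{equation}
If this condition holds, then the integral equation
\begin{equation}\label{eq:int}
(\mp\hf I+W^t)[\tau]=g
\end{equation}
has a solution $\tau\in D_\pm$. For each such $\tau$, the solutions of (\ref{eq:neu}) are precisely the functions $v^\pm[\tau]+u_0$, where $u_0$ is constant on each connected component of $\Omega^\pm$ and, for the exterior problem with $n\geq 3$, vanishes on the unbounded one. In particular, all the solutions belong to $H^\alpha_\pm$.
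\end{theorem}
\begin{proof}
Since $S_\pm$ vanishes on $K_\pm$, each element of $S_\pm^t[C^0]$ annihilates $K_\pm$. Hence (\ref{eq:comp}) is necessary.

Now assume (\ref{eq:comp}). By Theorem \ref{thm:char}, we have $\pm g=\mu_0+S_\pm^t[\mu_1]$ with $\mu_0,\mu_1\in\Ca$, and $\mu_0$ is then orthogonal to $K_\pm$. By Theorem \ref{thm:bvp} (iii), $\mu_0=S_\pm[\varphi]=S_\pm^t[\varphi]$ for some $\varphi\in\Cb$. Thus $u\equiv\G_\pm[\varphi+\mu_1]$ solves (\ref{eq:neu}), and $u\in H_\pm^\alpha$ by Corollary \ref{cor:dir}. By Theorem \ref{thm:rep}, we have $u=v^\pm[\tau]+c$ with $\tau\in D_\pm$ and with a constant $c\in H_\pm$. Hence $v^\pm[\tau]$ solves (\ref{eq:neu}) as well. By (\ref{eq:jump}), an element $\tau$ of $D_\pm$ has this property if and only if it solves (\ref{eq:int}).

It remains to show that the null space of $S_\pm^t$ in $C^0$ is $K_\pm$, for the functions $u_0$ of the statement are exactly the elements of $\G_\pm[K_\pm]$. Clearly the null space contains $K_\pm$. Let $f\in C^0$ and $S_\pm^t[f]=0$. By subtracting from $f$ its orthogonal projection onto $K_\pm$, we may assume that $f$ is orthogonal to $K_\pm$. Then $f$ is orthogonal to $K_\pm+S_\pm[\Cb]$, which equals $\Ca$ by Theorem \ref{thm:bvp} (iii). Hence $f=0$.
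\end{proof}

\end{document}
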